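\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{claim}[proposition]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cL}{\mathcal L}

\begin{document}

\title[The Jones polynomial and 2-fold branched covers]{The Jones polynomial
and the Casson--Walker--Lescop invariant of 2-fold branched covers:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formula of Mullins, extended to all links by Garoufalidis, expresses the
Casson--Walker--Lescop invariant of the 2-fold branched cover of a link
through its signature and its Jones polynomial. We prove the formula, for all
links, by a degree count. The three covers of a skein triple come from one
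surgery link by setting one framing equal to $1,0,-1$, and only one term of
Lescop's sum is not affine in that framing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An oriented link $L$ in $S^3$ determines an oriented 3-manifold, its 2-fold
branched cover $\Sigma^2_L$. If $E$ is the Seifert matrix of a connected
Seifert surface of $L$, then $E+E^T$ presents $H_1(\Sigma^2_L)$. Its signature
and nullity are the \emph{signature} $\sigma(L)$ and the \emph{nullity}
$\nu(L)=b_1(\Sigma^2_L)$ of the link. We write $|H_1(M)|$ for the order of
$H_1(M;\mathbb Z)$, or for $0$ if this group is infinite.

Let $\lambda$ be the Casson--Walker--Lescop invariant of closed oriented
3-manifolds. We normalize it to be twice the invariant of Lescop \cite{Le}, so
that on rational homology spheres it is $|H_1|$ times that of Walker
\cite{Wa}. The \emph{Jones polynomial} $J_L(t)$ equals $1$ on the unknot and
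satisfies
\begin{equation}\label{eq.jones}
tJ_{L^+}-t^{-1}J_{L^-}=(t^{1/2}-t^{-1/2})J_{L^0}
\end{equation}
for every \emph{skein triple} $(L^+,L^-,L^0)$, that is, for links that agree
outside a ball in which they show a positive crossing, a negative crossing and
the oriented smoothing. At $t=-1$ we take $t^{1/2}=i$.

Mullins \cite{Mu} related these invariants when $\nu(L)=0$, and Garoufalidis
\cite[Theorem 1]{G} removed that hypothesis. Our purpose is to give a simpler
proof of the general statement.

\begin{theorem}\label{thm.1}
Every oriented link $L$ in $S^3$ satisfies
\[
i^{\sigma(L)+\nu(L)}\lambda(\Sigma^2_L)
=\frac16J_L'(-1)+\frac14J_L(-1)\sigma(L).
\]
\end{theorem}

The same argument yields the classical evaluation
\begin{equation}\label{eq.det}
J_L(-1)=i^{\sigma(L)+\nu(L)}|H_1(\Sigma^2_L)|,
\end{equation}
so we do not assume it. Let us compare the proof with earlier work.

\begin{remark}
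Mullins works with the Kauffman bracket and both smoothings of a crossing. The
proof in \cite{G}, the only earlier one we know for all links, is the closest
to ours. We take from it the plan of checking the oriented skein relation by
applying Lescop's definition of $\lambda$ to the surgery links of Akbulut and
Kirby \cite{AK}. In \cite{G} the surgery link for $L^0$ has one component fewer
than those for $L^\pm$, so the three sums to be compared run over different
sets of sublinks. The comparison takes four identities, the last of which
resums products of linking numbers into determinants. It also takes a case
analysis of the signs of bordered matrices, and \eqref{eq.det} as an input.

Our new step is to add a meridian to the surgery link. The three presentations
then differ in a single framing, and the skein relation becomes a second
difference, which kills every term that is affine in that framing. No
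resummation is left to do. The number of components is now constant, and this
disposes of the signs as well, whatever the nullity.
\end{remark}

\begin{remark}
The substitution $t^{1/2}=ie^{h/2}$ used below appears in Eisermann \cite{E}.
For links of one or two components, the sum $\Lambda$ of Section
\ref{sub.lescop} is twice a function studied by Matveev and Polyak \cite{MP},
whose formulas display its dependence on the framings. Polynomial dependence on
framings was also used by Johannes \cite{Jo}, to pass from Walker's invariant
to Lescop's.
\end{remark}

The next consequence is stated in \cite{G} for nullity at least $4$.

\begin{corollary}\label{cor.1}
If $\nu(L)\geq3$, then $J_L(-1)=J'_L(-1)=0$.
\end{corollary}

The paper \cite{G} also has a separate result on the LMO invariant of covers of
twisted doubles, which we do not discuss.

\section{A reduction to a skein relation}

We compute in the ring $R=\mathbb C[h]/(h^2)$, where $e^{ch}=1+ch$. Put
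$t^{1/2}=ie^{h/2}$. Then $t=-1-h$, and the Jones polynomial becomes
\[
J(L)=J_L(-1)-hJ_L'(-1)\in R.
\]
Since $t^{1/2}-t^{-1/2}=2i$ in $R$, dividing \eqref{eq.jones} by $i$ gives
\begin{equation}\label{eq.skein}
uJ(L^+)+u^{-1}J(L^-)=2J(L^0),\qquad\text{where } u=ie^h.
\end{equation}
For a closed oriented 3-manifold $M$ and an integer $s$, define
\begin{equation}\label{eq.Z}
Z(M,s)=i^{s+b_1(M)}e^{3sh/2}\bigl(|H_1(M)|-6h\lambda(M)\bigr)\in R,
\end{equation}
and set $Z(L)=Z(\Sigma^2_L,\sigma(L))$. We will show that $Z(L)=J(L)$. The
constant term of this equation is \eqref{eq.det}, and its coefficient of $h$
then reads
\[
\tfrac32\sigma(L)J_L(-1)-6\,i^{\sigma(L)+\nu(L)}\lambda(\Sigma^2_L)=-J_L'(-1),
\]
which is Theorem \ref{thm.1}.

As $u$ and $2$ are units of $R$, a link invariant that satisfies
\eqref{eq.skein} is determined by its value on the unknot. Indeed, the relation
at a kink gives the values on unlinks, any diagram can be turned into one of an
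unlink by crossing changes, and smoothing lowers the number of crossings. On
the unknot $Z=J=1$, because $\lambda(S^3)=0$. It therefore suffices to prove:

\begin{claim}\label{claim1}
Every skein triple satisfies $uZ(L^+)+u^{-1}Z(L^-)=2Z(L^0)$.
\end{claim}

\section{Proof of Theorem \ref{thm.1}}

\subsection{The Casson--Walker--Lescop invariant as a function of one framing}
\label{sub.lescop}

We recall the definition of $\lambda$ from \cite[Section 1.4]{Le}. Let $M$ be
obtained by surgery on an oriented, integrally framed link $\cL$ in $S^3$ with
components numbered $1,\dots,r$. Let $F=(l_{jk})$ be the linking matrix, with
the framings on the diagonal, and let $b_+,b_-,b_0$ count its positive,
negative and zero eigenvalues. For $I\subseteq\{1,\dots,r\}$, let $d_I$ be the
determinant of $F$ with the rows and columns in $I$ deleted; an empty
determinant is $1$. Then
\begin{equation}\label{eq.lescop}
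\lambda(M)=(-1)^{b_-}\Bigl(\frac{\sigma(F)}4\det F+\Lambda\Bigr),
\qquad
\Lambda=\sum_{I\neq\emptyset}d_I\Bigl(z_I+\frac{(-1)^{|I|}}{12}L_8(I)\Bigr).
\end{equation}
Here $z_I$ is twice Lescop's coefficient $\zeta$ of the Alexander series of the
sublink $\cL_I$, less $1/6$ when $|I|=1$. All we need is that $z_I$ does not
depend on the framings. Finally, with $k=|I|$,
\[
L_8(I)=\sum l_{ja_1}l_{a_1a_2}\cdots l_{a_{k-1}a_k}l_{a_kj},
\]
summed over all $j\in I$ and all orderings $(a_1,\dots,a_k)$ of $I$. In
particular $L_8(\{j\})=l_{jj}^2$.

Now let the first framing $l_{11}=x$ range over $\mathbb Z$, with everything
else fixed, and write $\cL_x,M_x,F_x,\Lambda_x$. A function of $x$ is
\emph{affine} if it has the form $\alpha+\beta x$.

\begin{lemma}\label{lem.affine}
The function $x\mapsto e^{-xh/2}Z(M_x,\sigma(F_x))$ is affine.
\end{lemma}

\begin{proof}
We have $|H_1(M)|=(-1)^{b_-}\det F$ and
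$i^{\sigma(F)+b_1(M)}(-1)^{b_-}=i^{b_++b_-+b_0}=i^r$. When \eqref{eq.lescop} is
substituted in \eqref{eq.Z} with $s=\sigma(F)$, the terms
$\pm\frac32h\sigma(F)\det F$ cancel, leaving
$Z(M,\sigma(F))=i^r(\det F-6h\Lambda)$. Hence
\[
e^{-xh/2}Z(M_x,\sigma(F_x))
=i^r\Bigl(\det F_x-6h\bigl(\Lambda_x+\tfrac{x}{12}\det F_x\bigr)\Bigr).
\]
Since $\det F_x=d_{\{1\}}x+\det F_0$, it remains to see that
$\Lambda_x+d_{\{1\}}x^2/12$ is affine.

Consider the term of $\Lambda_x$ indexed by $I$. If $1\notin I$, only $d_I$
depends on $x$, and it is affine. If $1\in I$, only $L_8(I)$ depends on $x$. In
a monomial of $L_8(I)$, a diagonal entry of $F$ can occur only as the first
factor (if $j=a_1$) or as the last (if $j=a_k$), and both happen only if $k=1$.
So all terms are affine except possibly the one with $I=\{1\}$, which is
$d_{\{1\}}(z_{\{1\}}-x^2/12)$.
\end{proof}

\subsection{One surgery link for three branched covers}

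We use the following standard construction \cite[Section 2]{AK},
\cite[Section 6.3]{GS}. Let $S$ be a Seifert surface consisting of a disk
$\Delta$ with bands attached, and let $E$ be its Seifert matrix in the basis
given by the bands. The 2-fold cover of $S^3$ branched along the unknot
$\partial\Delta$ is again $S^3$. The preimage of each band is an annulus, that
is, a framed knot, and these knots form a framed link $\cL(S)$. Then
\emph{surgery on $\cL(S)$ gives $\Sigma^2_{\partial S}$, and the linking matrix
of $\cL(S)$ is $E+E^T$.}

For completeness we recall why. In a thin ball around a band, passing from
$\partial\Delta$ to $\partial S$ replaces one trivial 2-string tangle by
another. In the cover this replaces a solid torus around the annulus by one
whose meridian is parallel to the boundary of the annulus, which is the stated
surgery. Next, draw $\Delta$ as the lower half-plane and the bands flat over
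the upper half-plane, with curls in place of full twists. A diagram of $\cL(S)$
consists of the bands together with their image under a half-turn about the
horizontal axis. Each band crossing appears twice, with the same sign. So the
$(j,k)$ entry of the linking matrix is the signed number of crossings between
bands $j$ and $k$, doubled if $j=k$. This equals $E_{jk}+E_{kj}$, since
intersections of the basis curves inside $\Delta$ contribute opposite amounts
to the two summands.

In the next lemma $L^{\pm1}$ means $L^\pm$.

\begin{lemma}\label{lem.cover}
For every skein triple there is a family $\cL_x$ as in Section
\ref{sub.lescop} with
\[
M_x=\Sigma^2_{L^x}\quad\text{and}\quad\sigma(F_x)=\sigma(L^x)+x
\qquad\text{for }x=1,0,-1.
\]
\end{lemma}

\begin{proof}
Make the diagram of $L^0$ connected by Reidemeister moves away from the
crossing. Seifert's algorithm gives a connected surface $S^0$ for $L^0$, and
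surfaces $S^\pm$ for $L^\pm$ that have one extra band, at the crossing. Write
$S^0$ as a disk with bands, choosing the disk to contain the feet of the extra
band. The extra bands of $S^+$ and $S^-$ have the same core, and the second has
one more right-handed full twist than the first. Therefore $\cL(S^\pm)$ is the
union of $\cL(S^0)$ and one and the same knot $K$, with framing $n\mp1$ for
some integer $n$. If $A_0$ is the symmetrized Seifert matrix of $S^0$, those of
$S^\pm$ are
\[
A_\pm=\begin{pmatrix}n\mp1&\rho\\ \rho^T&A_0\end{pmatrix}
\]
for some row vector $\rho$.

Let $\cL_x$ consist of a small meridian of $K$ with framing $x$, the knot $K$
with framing $n$, and $\cL(S^0)$. Its linking matrix is
\[
F_x=\begin{pmatrix}x&1&0\\ 1&n&\rho\\ 0&\rho^T&A_0\end{pmatrix}.
\]
For $x=\pm1$, blowing down the meridian turns $\cL_x$ into $\cL(S^\pm)$, and
$F_x$ is congruent to $(\pm1)\oplus A_\pm$. For $x=0$, the $0$-framed meridian
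cancels $K$ and leaves $\cL(S^0)$; see \cite[Chapter 5]{GS} for both moves.
Clearing $\rho$ and $n$ with the first row and column shows that $F_0$ is
congruent over $\mathbb R$ to
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus A_0$, which
has signature $\sigma(L^0)$.
\end{proof}

\subsection{Proof of Claim \ref{claim1}}

Take the family of Lemma \ref{lem.cover}. By \eqref{eq.Z}, for $x=1,0,-1$,
\[
e^{-xh/2}Z(M_x,\sigma(F_x))=e^{-xh/2}\,i^xe^{3xh/2}\,Z(L^x)=u^xZ(L^x).
\]
The left side is affine in $x$ by Lemma \ref{lem.affine}, so its values at $1$
and $-1$ add up to twice its value at $0$. This proves Claim \ref{claim1}, and
with it Theorem \ref{thm.1} and \eqref{eq.det}. \qed

\begin{proof}[Proof of Corollary \ref{cor.1}]
By \eqref{eq.det} and Theorem \ref{thm.1}, it is enough to show that
$\lambda(\Sigma^2_L)=0$. Lescop \cite[Section 1.5]{Le} shows that
$\lambda(M)=0$ if $b_1(M)\geq4$, and that if $b_1(M)=3$ then $\lambda(M)$ is a
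multiple of the square of $(a\cup b\cup c)[M]$, where $a,b,c$ is a basis of
$H^1(M;\mathbb Z)$. The covering involution of $\Sigma^2_L$ preserves
orientation. It acts by $-1$ on $H^1(\Sigma^2_L;\mathbb Q)$, since the
invariant part is $H^1(S^3;\mathbb Q)=0$. So the triple product equals its own
negative and vanishes. (This is the familiar reason why the 3-torus is not a
2-fold branched cover of $S^3$; compare \cite{HN}.)
\end{proof}

\begin{thebibliography}{Wa}

\bibitem[AK]{AK} S. Akbulut and R. Kirby,
\emph{Branched covers of surfaces in 4-manifolds},
Math. Ann. \textbf{252} (1980), 111--131.

\bibitem[E]{E} M. Eisermann,
\emph{The Jones polynomial of ribbon links},
Geom. Topol. \textbf{13} (2009), 623--660; arXiv:0802.2287.

\bibitem[G]{G} S. Garoufalidis,
\emph{Signatures of links and finite type invariants of cyclic branched
covers}, Contemp. Math. \textbf{231} (1999), 87--97; arXiv:math/9811021.

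\bibitem[GS]{GS} R. Gompf and A. Stipsicz,
\emph{4-manifolds and Kirby calculus},
Graduate Studies in Mathematics \textbf{20}, Amer. Math. Soc., 1999.

\bibitem[HN]{HN} U. Hirsch and W. Neumann,
\emph{On cyclic branched coverings of spheres},
Math. Ann. \textbf{215} (1975), 289--291.

\bibitem[Jo]{Jo} J. Johannes,
\emph{The Casson--Walker--Lescop invariant and link invariants},
arXiv:math/0007064.

\bibitem[Le]{Le} C. Lescop,
\emph{Global surgery formula for the Casson--Walker invariant},
Annals of Mathematics Studies \textbf{140}, Princeton Univ. Press, 1996.

\bibitem[MP]{MP} S. Matveev and M. Polyak,
\emph{A simple formula for the Casson--Walker invariant},
J. Knot Theory Ramifications \textbf{18} (2009), 841--864.

\bibitem[Mu]{Mu} D. Mullins,
\emph{The generalized Casson invariant for 2-fold branched covers of $S^3$ and
the Jones polynomial}, Topology \textbf{32} (1993), 419--438.

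\bibitem[Wa]{Wa} K. Walker,
\emph{An extension of Casson's invariant},
Annals of Mathematics Studies \textbf{126}, Princeton Univ. Press, 1992.

\end{thebibliography}

\end{document}
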